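# Subadjunction from Bergman kernels of transversal balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Berndtsson–Păun version of Kawamata's subadjunction theorem. The current on the minimal center is obtained as a limit of Bergman kernels of small balls transversal to the center. Apart from basic facts on analytic sets and plurisubharmonic functions, the proof uses only resolution of singularities and Hörmander's $L^2$ estimate on a ball. It needs neither a perturbation of the data nor projectivity.

## §0 Introduction

Consider a closed positive $(1,1)$-current $\Theta$ on a compact complex manifold $X$, and let $\varphi$ be a local potential of $\Theta$ near a point $x_0$. The *critical exponent* of $\Theta$ at $x_0$ is
$$C_{x_0}(X,\Theta):=\sup\{t\ge 0:\ e^{-t\varphi}\text{ is integrable near }x_0\}.$$
For an effective $\mathbb Q$-divisor this is the log canonical threshold. We work under two hypotheses.

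a) $\Theta$ has *analytic singularities*: there is a modification $\mu:\widehat X\to X$ such that $\mu^*\Theta=\sum a_j[Y_j]+\Lambda$, where the $Y_j$ are prime divisors, the $a_j\geq 0$ are real, and $\Lambda$ is smooth.

b) $C_{x_0}(X,\Theta)=1$.

We call $\mu$ a *log resolution* if $\widehat X$ is smooth and $\sum Y_j$ has simple normal crossings and contains all exceptional divisors. We then write
$$K_{\widehat X/X}=\sum\kappa_jY_j,\qquad b_j:=1+\kappa_j-a_j.$$
A *center* at $x_0$ is a set $\mu(Y_j)$ containing $x_0$, where $\mu$ is some log resolution and $b_j=0$. It is *minimal* if it contains no other center at $x_0$.

**0.1 Main Theorem.** *Assume a) and b). Let $W$ be a minimal center of $(X,\Theta)$ at $x_0$, and suppose that $W$ is non-singular. Then $W$ carries a closed positive current*
$$\Theta_W\in \big(c_1(K_X)+\{\Theta\}\big)_{|W}-c_1(K_W)$$
*such that $e^{-u}$ is integrable near $x_0$, where $u$ is a local potential of $\Theta_W$. In particular $C_{x_0}(W,\Theta_W)\geq 1$.*

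This contains the main theorem of Berndtsson and Păun [4, Theorem 0.1]. There $X$ is projective, $\{\Theta\}=c_1(G)$ for a $\mathbb Q$-line bundle $G$, and the bound on the exponent is asserted for currents $\Theta_W^{(\varepsilon)}$ converging weakly to $\Theta_W$. By 0.1 one may take $\Theta^{(\varepsilon)}_W=\Theta_W$.

Kawamata's original proof [15] rests on Hodge theory. The proof in [4], [5] combines tie-breaking, an $L^{2/m}$ extension theorem, the positivity of relative pluricanonical bundles, and an extension theorem of invariance-of-plurigenera type. Later analytic treatments of subadjunction and the canonical bundle formula are due to Cao–Höring [7], Kim [16] and Hacon–Păun [13]. Versions without perturbation are known for divisors [12], for exceptional centers [5] and for generalized pairs [13]. Several of these works allow $X$ to be singular, or split the class on $W$ into a boundary and a nef part. We do not treat those refinements.

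The proofs known to us all apply a positivity theorem to a fibration $Y_j\to W$. They must then deal with the divisors on $\widehat X$ whose coefficient $a_j-\kappa_j$ is negative. We use positivity only on $X$, where $\varphi$ is plurisubharmonic (psh), so this difficulty does not arise. The resolution serves only to evaluate an integral.

The argument consists of two statements. Take coordinates $(w,z)\in U\times B$ in which $W=\{z=0\}$. For small $\varepsilon>0$ put $r:=e^{-1/\sqrt\varepsilon}$ and
$$m_\varepsilon(w):=\inf\Big\{\int_{|z|<r}|f(z)|^2e^{-(1-\varepsilon)\varphi(w,z)}d\lambda(z)\ :\ f\text{ holomorphic},\ f(0)=1\Big\}.$$
Thus $1/m_\varepsilon(w)$ is the weighted Bergman kernel of a transversal ball, evaluated at its center. The radius is chosen so that $r^\varepsilon\to1$, while $r$ tends to $0$ faster than any power of $\varepsilon$.

**0.2 Theorem.** *There are an integer $q\geq1$ and a proper analytic subset $Z\subset W$ such that, in any such chart,*
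$$\varepsilon^q m_\varepsilon\longrightarrow\rho\qquad(\varepsilon\to0)$$
*locally uniformly on $U\setminus Z$. The function $\rho$ is positive and continuous. It is the density of the residue of the measure $e^{-\varphi}d\lambda$ along $W$, defined in §1.2.*

The second statement is the product case of a theorem of Berndtsson [2]. We include its proof.

**0.3 Theorem.** *Let $U\subset\mathbb C^k$ be a domain, let $B_0\Subset B\subset \mathbb C^d$ be balls centered at $0$, and let $\psi$ be psh on $U\times B$. Set*
$$m(w):=\inf\Big\{\int_{B_0}|f|^2e^{-\psi(w,\cdot)}d\lambda\ :\ f\in\mathcal O(B_0),\ f(0)=1\Big\}\in\ ]0,+\infty].$$
*Then $-\log m$ is psh or identically $-\infty$.*

By these two results $-\log\rho$ is psh outside $Z$, and the maximum principle extends it across $Z$. The residue does not depend on the choice of transversals, so the currents $dd^c(-\log\rho)$ glue. Finally, the minimality of $W$ makes the residue a finite measure near $x_0$.

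The residue measure is a known object. For $q=1$ it is Ohsawa's measure [17], [11], whose relation with subadjunction is studied in [16]. It is essentially the fiber integral of [4, §1.4.B]. For higher $q$ see [8], [9]. Bergman kernels are localized near a singularity or a subvariety in [2], [3], and local Bergman kernels with an intrinsic limit are used in [1]. The contribution of this note is Theorem 0.2 and its use for subadjunction.

**Notations and conventions.** We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, so that $\Theta=dd^c\varphi$ locally, and $d\lambda$ denotes Lebesgue measure. Classes are taken in Bott–Chern cohomology. Put $n=\dim X$, $k=\dim W$ and $d=n-k$. We assume $k\geq 1$, since otherwise there is nothing to prove. An *adapted chart* is a product of coordinate balls $U\times B\subset\mathbb C^k_w\times\mathbb C^d_z$, with $B$ centered at $0$ and $W=\{z=0\}$, together with a psh potential $\varphi$ of $\Theta$ on it.

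## §1 Proof of the main result

Theorem 0.3 is proved in §1.1. The residue is defined in §1.2, and Theorem 0.2 is proved in §1.3. The two theorems are combined in §1.4.

### §1.1 Variation of the Bergman kernel of a ball

We use Hörmander's estimate in the following form ([14]; [10, VIII.6.1]). Let $\psi$ be smooth and strictly psh near $\overline{B_0}$. If $v\in L^2(B_0,e^{-\psi})$ is smooth and orthogonal to the holomorphic functions in this space, then
$$\int_{B_0}|v|^2e^{-\psi}d\lambda\le\int_{B_0}|\bar\partial v|_\psi^2\,e^{-\psi}d\lambda.$$
Here $|\cdot|_\psi$ is the norm given by the inverse of the matrix $(\psi_{z_i\bar z_j})$.

*Proof of 0.3.* We follow the first proof in [2], using a test function to avoid differentiating the kernel.

Suppose first that $\psi$ is smooth and strictly psh. Then $\log m$ is continuous, because
$$|\log m(w)-\log m(w')|\le\sup_{B_0}|\psi(w,\cdot)-\psi(w',\cdot)|.$$
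It is therefore enough to take $k=1$ and to check the sub-mean value inequality on small circles around a given point, say $w=0$.

Let $f$ realize $m(0)$. In $L^2(B_0,e^{-\psi(0,\cdot)})$, let $g$ be the orthogonal projection of $\psi_w(0,\cdot)f$ onto the holomorphic functions. Put
$$N(w):=\int_{B_0}|f+wg|^2e^{-\psi(w,\cdot)}d\lambda .$$
We differentiate under the integral sign and apply Hörmander's estimate to $v=g-\psi_wf$. At $w=0$ this gives
$$N_{w\bar w}=\int_{B_0}\big(|g-\psi_wf|^2-\psi_{w\bar w}|f|^2\big)e^{-\psi}d\lambda\ \le\ \int_{B_0}\big(|\bar\partial_z\psi_w|^2_\psi-\psi_{w\bar w}\big)|f|^2e^{-\psi}d\lambda\ <\ 0 .$$
The last inequality holds because $\psi_{w\bar w}-|\bar\partial_z\psi_w|^2_\psi$ is a Schur complement in the positive definite complex Hessian of $\psi$. Hence $-\log N$ is subharmonic near $0$. By the definition of $m$,
$$-\log m(w)\ \geq\ \log|1+wg(0)|^2-\log N(w),$$
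with equality at $w=0$. The sub-mean value inequality follows.

In general, shrink $U$ and $B$ and take smooth strictly psh functions $\psi_\nu$ decreasing to $\psi$. The corresponding functions $m_\nu$ increase, and $m_\nu\le m$. If $\lim m_\nu(w)$ is finite, the minimizers at $w$ are bounded in $L^2(B_0)$, so a subsequence converges locally uniformly. Fatou's lemma then gives $m(w)\le\lim m_\nu(w)$. Thus $-\log m$ is the decreasing limit of the psh functions $-\log m_\nu$. $\square$

### §1.2 Preliminaries: the residue along the center

Start from a log resolution on which $W=\mu(Y_j)$ for some $j$ with $b_j=0$. By Hironaka's principalization theorem (see [6, Theorem 1.10]), after further blow-ups we have a log resolution on which, in addition,
$$\mathcal I_W\cdot\mathcal O_{\widehat X}=\mathcal O_{\widehat X}\Big(-\sum c_jY_j\Big).$$
In particular, $\mu^{-1}(W)$ is the union of the $Y_j$ with $c_j>0$.

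A *stratum* is a connected component of an intersection of one or more of the $Y_j$. We call it *critical* if all these $Y_j$ have $b_j=0$. We introduce three objects.

- $q$ is the largest codimension of a critical stratum whose image is $W$.
- $S$ is the union of the critical strata of codimension $q$ whose image is $W$.
- $Z\subset W$ is the set of critical values of the maps $\mu:T\to W$, where $T$ runs over all strata contained in $\mu^{-1}(W)$. By the theorems of Remmert and Sard, $Z$ is a proper analytic subset.

**1.2.1 Lemma.** *Let $P\in\widehat X$ satisfy $\mu(P)\in W\setminus Z$ or $\mu(P)=x_0$. Let $p$ be the number of divisors $Y_j\ni P$ with $b_j=0$.*

(i) *Every $Y_j\ni P$ has $b_j\geq0$.*

(ii) *If $P\in S$, then $p=q$.*

(iii) *If $P\notin S$, then either $p<q$, or all these $p$ divisors have $c_j=0$.*

*Proof.* Let $T\subset\mu^{-1}(W)$ be a stratum through $P$. If $\mu(P)\notin Z$, then $T\to W$ is a submersion at $P$, so $\mu(T)=W$.

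The same conclusion holds if $\mu(P)=x_0$ and $T$ is critical. Indeed, blowing up $T$ produces a divisor whose coefficient $b$ is $\sum_{Y_j\supset T}b_j=0$. So $\mu(T)$ is a center at $x_0$, and it equals $W$ by minimality.

For (i), we claim that $x_0\in\mu(Y_j)$. This is clear if $\mu(P)=x_0$. Otherwise, the smallest stratum through $P$ lies in $Y_j\cap\mu^{-1}(W)$, so it maps onto $W$, which contains $x_0$. Now $e^{-t\varphi}$ is integrable near $x_0$ for all $0<t<1$. A change of variables gives $1+\kappa_j-ta_j>0$ for these $t$, hence $b_j\geq 0$.

For (ii) and (iii), suppose that $P\in S$, or that one of the $p$ divisors has $c_j>0$. In both cases the critical stratum through $P$ cut out by all $p$ divisors lies in $\mu^{-1}(W)$, so it maps onto $W$. Therefore $p\le q$, with equality exactly when $P\in S$. $\square$

Fix an adapted chart and a point $P$ above it as in the lemma. Choose coordinates $y_1,\dots,y_n$ near $P$ in which the $Y_j$ through $P$ are coordinate hyperplanes, on a neighborhood meeting no other $Y_j$. We index the coefficients by the coordinates, and set $a_i=c_i=0$, $b_i=1$ when $\{y_i=0\}$ is not one of the $Y_j$. Since $\Lambda$ is smooth, $\varphi\circ\mu$ equals $\sum a_i\log|y_i|^2$ plus a smooth function. Hence
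$$\mu^*\big(e^{-(1-\varepsilon)\varphi}d\lambda\big)=e^{h+\varepsilon h'}\prod_i|y_i|^{2(b_i+\varepsilon a_i-1)}d\lambda(y),\qquad |z\circ\mu|\asymp\prod_i|y_i|^{c_i},\tag{1}$$
where $h,h'$ are smooth and independent of $\varepsilon$. Note that $a_i\geq1$ whenever $b_i=0$.

Suppose that $P\in S$. By the lemma we may assume that $b_1=\dots=b_q=0$ and that $b_i>0$ for $i>q$. Write $y=(y',y'')$ with $y'=(y_1,\dots,y_q)$, so that $S=\{y'=0\}$. Put
$$d\tau_\varepsilon:=\prod_{i\le q}\Big(\frac{\varepsilon a_i}{\pi}|y_i|^{2(\varepsilon a_i-1)}\Big)d\lambda(y'),\qquad d\nu_\varepsilon:=\prod_{i>q}|y_i|^{2(b_i+\varepsilon a_i-1)}d\lambda(y''),\qquad H_\varepsilon:=\frac{\pi^qe^{h+\varepsilon h'}}{a_1\cdots a_q}.$$
In polar coordinates one finds
$$\tau_\varepsilon\big(\{|y_1|,\dots,|y_q|<s\}\big)=s^{2\varepsilon(a_1+\dots+a_q)}.\tag{2}$$
So $\tau_\varepsilon$ tends to the Dirac mass at $y'=0$. As $\nu_0$ is locally finite, we obtain the weak convergence
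$$\varepsilon^q\mu^*\big(e^{-(1-\varepsilon)\varphi}d\lambda\big)=H_\varepsilon\,d\tau_\varepsilon\,d\nu_\varepsilon\ \longrightarrow\ \sigma:=H_0(0,y'')\,d\nu_0(y''),\tag{3}$$
where $\sigma$ is carried by $S$. The left side does not depend on the coordinates $y$. Thus $\sigma$ is a well-defined, locally finite measure on an open subset of $S$. This subset contains all points of $S$ above $U\setminus Z$, and all those above $x_0$ if $x_0\in U$.

**1.2.2 Definition.** *The residue of $e^{-\varphi}d\lambda$ along $W$ is the measure $\mu_*\sigma$ on $U\setminus Z$.*

### §1.3 The limit of the transversal Bergman kernels

*Proof of 0.2.* Fix $w_0\in U\setminus Z$ and let $P\in\mu^{-1}(w_0,0)$. The map $w\circ\mu$ is a submersion on the smallest stratum through $P$. We can therefore take its components as the last $k$ coordinates in (1). In this paragraph $y$ denotes the remaining $d$ coordinates, and $y''$ and $\nu_\varepsilon$ refer to these only. So $\mu$ has the form
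$$(y,w)\mapsto(w,z(y,w)).$$
After shrinking and rescaling, $y$ ranges over the unit polydisc and (1) holds near the closure of the chart. If $P\notin S$, we take the chart disjoint from $S$.

Cover the compact set $\mu^{-1}(w_0,0)$ by finitely many such charts. Choose continuous functions $\chi_P\geq0$, compactly supported in them, whose sum is $1$ near this set. Since $\mu$ is proper, the sum is $1$ above $U_0\times\{|z|<r\}$, for some neighborhood $U_0\subset U\setminus Z$ of $w_0$ and all small $\varepsilon$.

By (3), the residue has density $\rho=\sum\rho_P$ on $U_0$. Here $\rho_P=0$ if $P\notin S$, and for $P\in S$
$$\rho_P(w)=\int\gamma_P(y'',w)\,d\nu_0(y''),\qquad\gamma_P:=(\chi_PH_0)_{|y'=0}.$$
The function $\rho$ is continuous. It is positive because $\mu(S)=W$.

Up to sign, the Jacobian of $\mu$ is $\det(\partial z/\partial y)$, and $\mu$ is injective outside $\bigcup Y_j$. Hence (1) is also the change of variables formula on each slice $w=\text{const}$. For $w\in U_0$ and $f$ holomorphic on $\{|z|<r\}$ we get
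$$\varepsilon^q\int_{|z|<r}|f|^2e^{-(1-\varepsilon)\varphi(w,\cdot)}d\lambda=\sum_PI_P(f),$$
where
$$I_P(f):=\varepsilon^q\int_{|z(y,w)|<r}|f(z(y,w))|^2\,\chi_P\,e^{h+\varepsilon h'}\prod_{i\le d}|y_i|^{2(b_i+\varepsilon a_i-1)}d\lambda(y).$$
It suffices to prove that
$$I_P(1)\le\rho_P(w)+o(1),\qquad\quad I_P(f)\geq\rho_P(w)-o(1)\quad\text{if }f(0)=1,\tag{4}$$
with errors uniform in $w\in U_0$ and in $f$. Summing over $P$ then gives $\varepsilon^qm_\varepsilon=\rho+o(1)$ on $U_0$.

*The case $P\in S$.* Here
$$I_P(f)=\int_{|z|<r}|f(z)|^2\chi_PH_\varepsilon\,d\tau_\varepsilon\, d\nu_\varepsilon.$$
On the unit polydiscs, $\tau_\varepsilon$ is a probability measure and $\nu_\varepsilon$ increases to the finite measure $\nu_0$ as $\varepsilon\downarrow0$. Let $D:=\{|y_1|,\dots,|y_q|<r^2\}$. By (2) and $r^\varepsilon\to1$, we have $\tau_\varepsilon(D)\to1$. By uniform continuity there are constants $\eta_\varepsilon\to0$ such that
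$$|\chi_PH_\varepsilon-\gamma_P|\le\eta_\varepsilon\qquad\text{whenever }y'\in D.$$
Since $\chi_PH_\varepsilon$ is uniformly bounded, the first inequality in (4) follows.

The map $z(y,w)$ vanishes on $S=\{y'=0\}$. So $|z|\le C|y'|<r$ for $y'\in D$ and $\varepsilon$ small. For fixed $(y'',w)$, the function $f(z(y,w))$ is therefore holomorphic in $y'\in D$, and it equals $f(0)=1$ at $y'=0$. The measure $\tau_\varepsilon$ is invariant under rotation of each variable, so the mean value inequality gives
$$\int_D|f(z)|^2d\tau_\varepsilon\geq\tau_\varepsilon(D).$$
Consequently
$$I_P(f)\ \geq\ \tau_\varepsilon(D)\int\max(\gamma_P-\eta_\varepsilon,0)\,d\nu_\varepsilon\ =\ \rho_P(w)-o(1).$$

*The case $P\notin S$.* We only have to show that $I_P(1)\to0$. By 1.2.1 (i),
$$\int\prod_{i\le d}|y_i|^{2(b_i+\varepsilon a_i-1)}d\lambda(y)=\prod_{i\le d}\frac{\pi}{b_i+\varepsilon a_i}=O(\varepsilon^{-p}).$$
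This is enough if $p<q$. Otherwise 1.2.1 (iii) says that $c_i=0$ whenever $b_i=0$. Choose $\delta>0$ such that $\delta c_i<b_i$ whenever $b_i>0$. On the domain of integration,
$$1\le r^{2\delta}|z|^{-2\delta}\le Cr^{2\delta}\prod|y_i|^{-2\delta c_i}.$$
The same computation, with $b_i-\delta c_i$ in place of $b_i$, gives $I_P(1)=O(r^{2\delta}\varepsilon^{q-p})$. This tends to $0$ by the choice of $r$. $\square$

### §1.4 Proof of the Main Theorem

#### §1.4.A The current $\Theta_W$

In an adapted chart, Theorem 0.3 shows that $u_\varepsilon:=-\log(\varepsilon^qm_\varepsilon)$ is psh on the whole of $U$. By Theorem 0.2, these functions converge locally uniformly on $U\setminus Z$ to
$$u:=-\log\rho.$$
So $u$ is psh on $U\setminus Z$.

Let $w_1\in U\cap Z$. Choose a small affine disc in $U$, centered at $w_1$, whose boundary misses $Z$. The boundaries of its small translates stay in a compact subset of $U\setminus Z$, on which $u_\varepsilon\le C$ for all small $\varepsilon$. By the maximum principle, $u_\varepsilon\le C$ on a fixed neighborhood of $w_1$. Thus $u$ is locally bounded above near $Z$, and it extends uniquely to a psh function on $U$ [10, I.5.24].

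Consider a second adapted chart, with data $\tilde w,\tilde z,\tilde\varphi$. Put
$$J_X:=\det\frac{\partial(\tilde w,\tilde z)}{\partial(w,z)},\qquad J_W:=\det\frac{\partial\tilde w}{\partial w}\Big|_{z=0}.$$
The function $\varphi-\tilde\varphi$ is pluriharmonic, and (3) gives $\tilde\sigma=\mu^*(e^{\varphi-\tilde\varphi}|J_X|^2)\,\sigma$. Taking direct images, we find $\tilde\rho\,|J_W|^2=e^{\varphi-\tilde\varphi}|J_X|^2\rho$, that is,
$$u-\tilde u=(\varphi-\tilde\varphi)_{|W}+\log|J_X|^2_{\,|W}-\log|J_W|^2.\tag{5}$$
This holds outside $Z$, hence everywhere by uniqueness of the extension. The three terms on the right are the pluriharmonic cocycles defining $\{\Theta\}_{|W}$, $c_1(K_X)_{|W}$ and $-c_1(K_W)$. Therefore
$$\Theta_W:=dd^cu$$
is a globally defined closed positive current on $W$, in the required class.

#### §1.4.B The critical exponent of $\Theta_W$

Take an adapted chart containing $x_0$. By §1.2, the measure $\sigma$ is finite on a neighborhood of the compact set $S\cap\mu^{-1}(x_0)$. Since $\mu$ is proper, this neighborhood contains $S\cap\mu^{-1}(V)$ for some neighborhood $V$ of $x_0$ in $W$. As $Z$ has measure zero,
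$$\int_Ve^{-u}d\lambda=\int_{V\setminus Z}\rho\,d\lambda=\sigma\big(S\cap\mu^{-1}(V\setminus Z)\big)<\infty.$$
This proves Theorem 0.1. $\square$

**1.4.1 Remark.** Minimality was used only in the case $\mu(P)=x_0$ of Lemma 1.2.1, which is needed only for §1.4.B. The positive current $\Theta_W$ thus exists on every non-singular center at $x_0$.

**1.4.2 Remark.** The argument also applies to a singular minimal center, with a conclusion of the type found in [5, Theorem 0.3]. Add $W_{\rm sing}$ to $Z$, and let $g:W'\to W$ be a desingularization which is an isomorphism over $W_{\rm reg}$. Given local coordinates $t$ on $W'$, choose coordinates $(w,z)$ on $X$ such that $J:=\det\big(\partial(w\circ g)/\partial t\big)\not\equiv0$. Write the residue as $e^{-u'}d\lambda(t)$.

Outside $g^{-1}(Z)\cup\{J=0\}$, the center is locally a graph $z=\zeta(w)$, and $(w,z-\zeta(w))$ gives an adapted chart with the same Lebesgue measure. Apply 0.3 to the weight $(1-\varepsilon)\varphi\big(g(t)+(0,z)\big)$ and argue as in §1.4.A. This shows that $u'+\log|J|^2$ extends as a psh function. Over $W_{\rm reg}$ the function $u'$ is itself psh.

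Hence $dd^cu'$ is a current in $g^*(c_1(K_X)+\{\Theta\})-c_1(K_{W'})$ which becomes positive after adding an effective divisor lying over $W_{\rm sing}$. By §1.4.B, $e^{-u'}$ is integrable near $g^{-1}(x_0)$.
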